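\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}

\DeclareMathOperator{\sw}{SW}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\moduli}{\mathcal{M}}
\newcommand{\curv}{\mathcal{R}}
\newcommand{\lin}{\mathcal{L}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\dm}{\,d\mu_g}
\newcommand{\spinc}{$\text{spin}^c$}

\title{Optimal bounded perturbations of the Seiberg-Witten equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which pointwise bounds in the scalar and self-dual Weyl curvatures force a bounded perturbation of the Seiberg-Witten equations to have a compact moduli space. The parameter range $[0,1]$ of Furuta and Matsuo extends to $[-3,1]$ and no further, and their gradient term is replaced by the optimal one. We also classify the inequalities of LeBrun's type in these two curvatures.
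\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Seiberg-Witten invariant $\sw(\s)$ of a \spinc-structure $\s$ on a closed, connected, oriented $4$-manifold $X$ is extracted from a moduli space that owes its compactness to the quadratic term of the equations. In this paper we replace that term by a bounded one, and we find the optimal curvature condition under which compactness survives.

Many geometric applications of the invariant depend on a good choice of perturbation. Witten~\cite{W} used holomorphic $2$-forms, and Taubes~\cite{T1,T2} used large multiples of a symplectic form. LeBrun~\cite{L1,L2,L3} proved that, if $\sw(\s)\ne0$, then
\begin{equation}\label{lebrun}
\int_X\big((1-\delta/3)R_g+2\delta w_g\big)\frac{|\omega|}{\sqrt2}\dm\le4\pi c_1(\s)\cdot[\omega]\qquad(0\le\delta\le1)
\end{equation}
for every metric $g$ and every self-dual harmonic $2$-form $\omega$. Here $R_g$ is the scalar curvature and $w_g$ is the lowest eigenvalue of the self-dual Weyl curvature $W_g^+$. Sung~\cite{Su} found counterexamples with $\delta>1$. Furuta and Matsuo~\cite{FM} traced (\ref{lebrun}) to a compactness theorem for bounded perturbations. Their theorem is governed by the function
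\[
K^{\mathrm{FM}}_\theta:=(1-\tfrac13\sin^2\theta)R_g+2(\sin^2\theta)w_g-|d\theta|^2+\lambda_\theta,
\]
where $\theta\colon X\to\R/2\pi\mathbb Z$ is smooth and $\lambda_\theta\ge0$ is a constant. We improve their theorem to one that is best possible.

We keep the conventions of~\cite{FM}. Thus $\Delta=d^*d$, a K\"ahler form has length $\sqrt2$, $f_\pm=\max(\pm f,0)$, and the quadratic map $\sigma\colon S^+\to\Lambda^+$ has $|\sigma(\Phi)|^2=|\Phi|^4/8$. Let $Z$ be the unit sphere bundle of $\Lambda^+$, and put $\hat\sigma:=\sigma/|\sigma|\in Z$ for $\sigma\ne0$. We study the equations
\begin{equation}\label{psw}
\left\{\begin{aligned}D_A\Phi&=0\\ \sqrt8\,iF_A^+&=P(\sigma(\Phi)).\end{aligned}\right.
\end{equation}

\begin{defn}
A \emph{perturbation} is a bounded, fibre-preserving Borel map $P\colon\Lambda^+\to\Lambda^+$ that is continuous on each fibre. It is \emph{dominated} by a continuous function $K\colon Z\to\R$ if, uniformly over $X$,
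\[
\limsup_{|\sigma|\to\infty}\big[(P(\sigma),\hat\sigma)-K(\hat\sigma)\big]\le0.
\]
We call $K$ a \emph{threshold} if the moduli space of (\ref{psw}) is compact for every $\s$, every $\epsilon>0$, and every $P$ dominated by $K-\epsilon$.
\end{defn}

The perturbations of Furuta and Matsuo are dominated by $K^{\mathrm{FM}}_\theta-\epsilon$. Our thresholds depend also on the direction $n\in Z$. Put
\[
m(n):=2W_g^+(n,n)-\tfrac13R_g,\qquad L_\delta:=R_g+\delta m=(1-\delta/3)R_g+2\delta W_g^+(n,n).
\]

\begin{theorem}\label{main}
For every metric $g$ and every smooth $\delta\colon X\to[-3,1]$, the function
\[
K_\delta:=L_\delta-\frac{|d\delta|^2}{6-2\delta}
\]
is a threshold. Conversely, if $c\colon[-3,1]\to\R$ is continuous and $L_\delta-c(\delta)|d\delta|^2$ is always a threshold, then $c(t)\ge1/(6-2t)$ for all $t$.
\end{theorem}

For $\delta=\sin^2\theta$, the new gradient term is at most $(10-4\sqrt6)|d\theta|^2\approx0.202\,|d\theta|^2$. The theorem comes from a general criterion (Theorem~\ref{compact}), which also covers $K^{\mathrm{FM}}_\theta$ with its constant $\lambda_\theta$. The endpoint $\delta=1$ belongs to symplectic geometry, and the new endpoint $\delta=-3$ belongs to complex geometry (Proposition~\ref{rigid}).

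As in~\cite{FM}, compactness leads to curvature inequalities. For a self-dual harmonic form $\omega\not\equiv0$, we write $\sw_\omega(\s)$ for the invariant, taken in the chamber of $r\omega$ with $r\gg0$ if $b^+(X)=1$. We show in Section~\ref{section: LeBrun} that $K=K_\delta$ satisfies
\begin{equation}\label{linear}
\int_XK(\hat\omega)\frac{|\omega|}{\sqrt2}\dm\le4\pi c_1(\s)\cdot[\omega]\qquad\text{whenever }\sw_\omega(\s)\ne0.
\end{equation}
Integrals involving $\hat\omega$ are taken over $\{\omega\ne0\}$.

Our second main result says that no other function of $R_g$, $W_g^+$, and $n$, linear or not, does better. Let $\V:=\R\oplus\mathrm{Sym}^2_0\R^3$, and let $\SO(2)\subset\SO(3)$ be the stabiliser of the first basis vector. A \emph{curvature function} is a continuous $\SO(2)$-invariant function $G\colon\V\to\R$. It defines a function on $Z$ by $G(n):=G(R_g,W_g^+)$, where $W_g^+$ is written in an oriented orthonormal frame that starts with $n$. Examples are $R$, $m$, and $L_\delta$ for constant $\delta$.

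\begin{theorem}\label{classification}
Let $G$ be a curvature function.
\begin{enumerate}
\item[(a)] $G$ is a threshold on every $(X,g)$ if and only if $G\le L_\delta$ for some constant $\delta\in[-3,1]$.
\item[(b)] $K=G$ satisfies (\ref{linear}) on every $(X,g)$ if and only if $G\le L_\delta$ for some constant $\delta\le1$.
\item[(c)] Let $G$ be non-negative and positively homogeneous of degree one. Then
\[
32\pi^2(c_1^+(\s))^2\le\int_XG(\hat\omega)^2\dm
\]
holds for all $(X,g,\s)$ with $[\omega]=-c_1^+(\s)\ne0$ and $\sw_\omega(\s)\ne0$ if and only if $G\ge(L_\delta)_-$ for some constant $\delta\le1$.
\end{enumerate}
\end{theorem}

A simple example shows the gain. On $S^1\times S^3$, with $S^3$ of radius one, we have $R_g=6$ and $W_g^+=0$, so that $K_{-3}=12$. This is the largest constant threshold on this manifold, whereas every $K^{\mathrm{FM}}_\theta$ has mean value at most $8$ (Remark~\ref{hopf}).

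\section{The perturbed Seiberg-Witten equations}

In this section we fix $(X,g)$ and prove Theorem~\ref{main}.

\subsection{Weitzenb\"ock formulae}
Let $n$ be a local section of $Z$, and let $J$ be the almost complex structure with fundamental form $\sqrt2\,n$. Its Lee form $\ell$ is defined by $dn=\ell\wedge n$. Complete $n$ to an orthonormal frame $n,n_2,n_3$ whose almost complex structures satisfy $JJ_2=J_3$, and write $\nabla n=\alpha\otimes n_2+\beta\otimes n_3$. We identify vectors and covectors. Since $*(\zeta\wedge\sqrt2\,n)=J\zeta$ for every covector $\zeta$, and likewise for $n_2$ and $n_3$, we have
\begin{equation}\label{algebra}
J\ell=J_2\alpha+J_3\beta,\qquad N:=|\nabla n|^2-\tfrac12|\ell|^2=\tfrac12|J_2\alpha-J_3\beta|^2\ge0.
\end{equation}
The equation $N=0$ is equivalent to $\nabla_{J\zeta}J=J\nabla_\zeta J$ for all $\zeta$, that is, to the integrability of $J$.

For $\tau\in L^2_1(\Lambda^+)$ we write $\tau=un$ with $u=|\tau|$. On $\{u>0\}$ we define $\nabla n$ by $\nabla\tau=du\otimes n+u\nabla n$, define $\ell$ and $N$ by (\ref{algebra}), and put
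\[
\xi:=\ell+2\,du/u.
\]
On $\{u=0\}$, where $\nabla\tau=0$ almost everywhere, all the integrands below are taken to be zero. Note that $|u\xi|\le C|\nabla\tau|$, $d\tau=(du+u\ell)\wedge n$, and $d(u\tau)=\xi\wedge u\tau$. We call $\tau$ a \emph{Gauduchon form} if
\[
\int_Xu^2(\xi,df)\dm=0\qquad\text{for all }f\in C^\infty(X).
\]
For smooth nowhere-zero $\tau$, this says that the Lee form $\xi$ of $(u^2g,J)$ is coclosed with respect to $u^2g$.

We define $Q(\tau):=\int_X(R_gu^2+q)\dm$, where
\begin{equation}\label{q}
\begin{aligned}
q&:=|\nabla\tau|^2+2|du|^2+|u\ell+3du|^2\\
&\phantom{:}=u^2\big(|\nabla n|^2+|\ell|^2\big)+6u(\xi,du)\\
&\phantom{:}=6|du|^2+u^2\big(N+\tfrac32|\xi|^2\big).
\end{aligned}
\end{equation}
For $K\in C^0(Z)$ we put
\[
\lambda(K):=\inf\Big\{Q(\tau)-\int_XK(n)u^2\dm\ \Big|\ \tau\text{ is a Gauduchon form, }\|\tau\|_2=1\Big\}.
\]

\begin{lemma}\label{weak}
Under weak convergence in $L^2_1$, the functional $Q$ is lower semicontinuous, and $\int_XK(n)u^2\dm$ and $\int_Xu^2(\xi,df)\dm$ are continuous. In particular, $\lambda(K)$ is attained whenever it is finite.
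\end{lemma}
\begin{proof}
Let $\tau_j\rightharpoonup\tau$. Then $\tau_j\to\tau$ in $L^2$, and we may assume convergence almost everywhere. The function $K(n)u^2$ is continuous in $\tau$ with quadratic growth, and
\[
u^2(\xi,df)=(\nabla_{df}\tau,\tau)+2(d\tau,df\wedge\tau)
\]
is bilinear in $(\tau,\nabla\tau)$. This gives the continuity statements. By (\ref{q}) we can write $q=|S(n)\nabla\tau|^2$, with $S(n)$ linear and depending continuously on $n\in Z$. On $\{\tau\ne0\}$ we have $S(n_j)\to S(n)$ boundedly almost everywhere, so $S(n_j)\nabla\tau_j\rightharpoonup S(n)\nabla\tau$ in $L^2$ there. Hence $Q$ is lower semicontinuous. Minimising sequences are bounded in $L^2_1$ because $q\ge|\nabla\tau|^2$.
\end{proof}

We pair the formula
\begin{equation}\label{sdw}
(d+d^*)^2\tau=\nabla^*\nabla\tau+\tfrac13R_g\tau-2W_g^+\tau
\end{equation}
with $f\tau$, where $f$ is smooth. This gives, for all $\tau\in L^2_1$,
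\begin{equation}\label{m}
\begin{aligned}
\int_Xf\,m(n)u^2\dm&=\int_X\big[(\nabla\tau,\nabla(f\tau))-2(d\tau,d(f\tau))\big]\dm\\
&=\int_X\big[fu^2(N-\tfrac12|\xi|^2)+2(du,d(fu))-u^2(\xi,df)\big]\dm,
\end{aligned}
\end{equation}
where we have used $2(\zeta\wedge n,\zeta'\wedge n)=(\zeta,\zeta')$. For a Gauduchon form the last term drops out. Taking $f=\delta$, using the third line of (\ref{q}), and completing a square, we obtain
\begin{multline}\label{squares}
Q(\tau)-\int_XK_\delta(n)u^2\dm\\
=\int_X\Big[(1-\delta)u^2N+\frac{3+\delta}2u^2|\xi|^2+2\big|d(\sqrt{3-\delta}\,u)\big|^2\Big]\dm
\end{multline}
for every Gauduchon form. The interval $[-3,1]$ comes from this identity.

\begin{proposition}\label{rigid}
Let $\delta\colon X\to[-3,1]$ be smooth. Then $\lambda(K_\delta)\ge0$. Equality holds if and only if there is a smooth section $n$ of $Z$ such that $(3-\delta)^{-1/2}n$ is a Gauduchon form, with $N=0$ where $\delta<1$ and $\xi=0$ where $\delta>-3$. In that case every minimiser is a constant multiple of such a form.
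\end{proposition}

For constant $\delta$, therefore, $\lambda(K_\delta)=0$ characterises almost-K\"ahler metrics if $\delta=1$, K\"ahler metrics if $-3<\delta<1$, and Gauduchon metrics on complex surfaces if $\delta=-3$.

\begin{proof}
By (\ref{squares}) and Lemma~\ref{weak}, only the smoothness of $n$ needs proof. The function $u$ is a constant multiple of $(3-\delta)^{-1/2}$. On $\{\delta>-3\}$ the self-dual form $u\tau$ is closed, hence smooth. On $\{\delta<1\}$ we have $N=0$, and (\ref{m}) gives $\frac12|\xi|^2=2\Delta u/u-m(n)$. Thus $|\nabla n|^2=\frac12|\ell|^2$ is bounded there, and $n$ is a locally Lipschitz solution of $J_2\alpha=J_3\beta$. This quasilinear first-order system has injective symbol, so $n$ is smooth by elliptic regularity.
\end{proof}

We turn to the Dirac operator. If $D_A\Phi=0$, then
\begin{equation}\label{dw}
2(iF_A^+,\sigma(\Phi))=\tfrac12\Delta|\Phi|^2+|\nabla_A\Phi|^2+\tfrac14R_g|\Phi|^2.
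\end{equation}
In~\cite{FM} the term $|\nabla_A\Phi|^2$ is estimated by a Kato inequality. We compute it exactly, using the familiar correspondence between nowhere-zero spinors and almost Hermitian structures (cf.~\cite{T1,Sc}). Fix $p>4$.

\begin{lemma}\label{pointwise}
Let $\Phi$ be a nowhere-zero section of $S^+$ over an open set, locally of class $L^p_2$. Put $n=\hat\sigma(\Phi)$ and $\varphi=\log|\Phi|$. There is a unique connection $A$ with $D_A\Phi=0$, and
\begin{equation}\label{E}
(\sqrt8\,iF_A^+,n)=R_g+|\nabla n|^2+|\ell|^2+4\Delta\varphi+4(\ell,d\varphi).
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho$ be Clifford multiplication, and write $J_1=J$. The endomorphisms $I_k:=\rho(e)\rho(J_ke)$ of $S^+$ do not depend on the unit covector $e$. They satisfy
\[
I_k^2=-1,\qquad\rho(\zeta)I_k=-\rho(J_k\zeta),\qquad\nabla I_1=\alpha\otimes I_2+\beta\otimes I_3.
\]
The unit spinor $\psi=\Phi/|\Phi|$ has $I_1\psi=\pm i\psi$, with a sign fixed by convention. For any $A$, write $\nabla_A\psi=ia\otimes\psi+\psi'$, where $a$ is a real $1$-form and $\psi'$ takes values in $\psi^\perp$. Differentiating $I_1\psi=\pm i\psi$ gives $\pm2i\psi'=(\nabla I_1)\psi$. Hence $|\psi'|=\frac12|\nabla n|$, and by (\ref{algebra}) the Clifford contraction of $\psi'$ is $\frac12\rho(\ell)\psi$. Consequently,
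\[
D_A\Phi=\rho\big(d\varphi+\tfrac12\ell\mp Ja\big)\Phi.
\]
This vanishes exactly when $\pm Ja=d\varphi+\frac12\ell$, which determines $A$. In that case
\[
|\nabla_A\Phi|^2=\big(|d\varphi|^2+|d\varphi+\tfrac12\ell|^2+\tfrac14|\nabla n|^2\big)|\Phi|^2.
\]
Since $\Delta|\Phi|^2=(2\Delta\varphi-4|d\varphi|^2)|\Phi|^2$, the formula follows from (\ref{dw}).
\end{proof}

The next inequality is our key estimate. The exponent $2/3$ is the one in Hijazi's conformal argument~\cite{H}.

\begin{proposition}
Let $(A,\Phi)$ be an $L^p_1$-solution of $D_A\Phi=0$, and let $f\in C^\infty(X)$. Then $\tau:=e^{f/6}|\Phi|^{2/3}\hat\sigma(\Phi)$, extended by zero, lies in $L^2_1$, and
\begin{equation}\label{key}
Q(\tau)-\int_Xu^2(\xi,df)\dm\le\int_X(\sqrt8\,iF_A^+,n)u^2\dm.
\end{equation}
\end{proposition}
\begin{proof}
By elliptic regularity $\Phi\in L^p_2\subset C^1$. Let $\chi\colon\R\to[0,1]$ be smooth, non-decreasing, and zero near $-\infty$. We multiply (\ref{E}) by $\chi(\varphi)u^2$ and integrate by parts. Since $4d\varphi=6\,du/u-df$, the second line of (\ref{q}) gives
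\begin{multline*}
\int_X\chi(\varphi)(\sqrt8\,iF_A^+,n)u^2\dm\\
=\int_X\chi(\varphi)\big[R_gu^2+q-u^2(\xi,df)\big]\dm+4\int_X\chi'(\varphi)u^2|d\varphi|^2\dm.
\end{multline*}
The last term is non-negative, and the bracket is at least $\frac12|\nabla\tau|^2-Cu^2$. Let $\chi\to1$. Fatou's lemma yields (\ref{key}) and shows that $\nabla\tau$ is square integrable on $\{\Phi\ne0\}$. The Lipschitz forms $(u-t)_+n$ then converge to $\tau$ in $L^2_1$ as $t\downarrow0$.
\end{proof}

\subsection{Perturbations}
Let $\moduli(P)$ be the space of $L^p_1$-solutions to (\ref{psw}) modulo $L^p_2$ gauge transformations. The perturbations of~\cite{FM} have the form
\[
P(\sigma)=\eta-F(x,|\sigma|)\sigma.
\]
Here $|\eta|\le(K^{\mathrm{FM}}_\theta)_+$, and $tF(x,t)$ is bounded and at least $(K^{\mathrm{FM}}_\theta)_-+\epsilon$ for large $t$. We take $F$ to be continuous in $t$, so that the set of solutions is closed. Such a $P$ is dominated by $K^{\mathrm{FM}}_\theta-\epsilon$.

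The constant $\lambda_\theta$ is the infimum of
\[
\|(d+d^*)(\tau\sin\theta)\|_2^2+\|\nabla(\tau\cos\theta)\|_2^2+2\|du\|_2^2
\]
over $\|\tau\|_2=1$. Applying (\ref{sdw}) to $\tau\sin\theta$ as in~\cite[Section 2.1]{FM}, we get
\begin{equation}\label{comparison}
\int_XK^{\mathrm{FM}}_\theta u^2\dm\le\int_X\big[R_gu^2+|\nabla\tau|^2+2|du|^2\big]\dm\le Q(\tau).
\end{equation}
Thus $\lambda(K^{\mathrm{FM}}_\theta)\ge0$, and Theorems~\ref{compact} and~\ref{inequality} below contain the compactness theorem and the inequalities of~\cite{FM}.

\subsection{Compactness}
We first identify the only way in which compactness can fail. A \emph{$K$-pair} is an $L^p_1$-solution of $D_A\Phi=0$ with $\Phi\not\equiv0$ and $F_A^+\in L^\infty$ such that $n=\hat\sigma(\Phi)$ satisfies
\[
(\sqrt8\,iF_A^+,n)\le K(n)\quad\text{almost everywhere on }\{\Phi\ne0\}.
\]

\begin{proposition}\label{criterion}
Fix $\s$ and $K$. The space $\moduli(P)$ is compact for every $P$ dominated by $K$ if and only if there is no $K$-pair.
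\end{proposition}
\begin{proof}
Suppose that there is no $K$-pair, and let $(A_j,\Phi_j)$ be solutions to (\ref{psw}). The forms $F_{A_j}^+$ are uniformly bounded. In Coulomb gauge with bounded harmonic part, a subsequence of the $A_j$ therefore converges to some $A$, weakly in $L^p_1$ and uniformly. The Dirac equation gives $\|\Phi_j\|_{L^p_2}\le C\|\Phi_j\|_\infty$.

If $\|\Phi_j\|_\infty\to\infty$, a subsequence of $\Phi_j/\|\Phi_j\|_\infty$ converges in $C^1$ to some $\Psi\not\equiv0$ with $D_A\Psi=0$. On compact subsets of $\{\Psi\ne0\}$ we have $|\sigma(\Phi_j)|\to\infty$ and $\hat\sigma(\Phi_j)\to\hat\sigma(\Psi)$ uniformly. Since $F_{A_j}^+\rightharpoonup F_A^+$, domination makes $(A,\Psi)$ a $K$-pair, a contradiction. So a subsequence of the $\Phi_j$ converges in $C^1$. Then $P(\sigma(\Phi_j))$ converges in $L^p$ by dominated convergence, and $A_j\to A$ in $L^p_1$.

Conversely, let $(A,\Phi)$ be a $K$-pair. Put $B:=\sqrt8\,iF_A^+$ and
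\[
P(\sigma):=B-\big((B,\hat\sigma)-K(\hat\sigma)\big)_+\frac{\sigma}{\max(1,|\sigma|)}.
\]
This perturbation is dominated by $K$, and $(A,t\Phi)$ solves (\ref{psw}) for all $t>0$.
\end{proof}

We next use the freedom in the choice of $f$ in (\ref{key}). The argument replaces Gauduchon's theorem~\cite{G}, which does not apply when $\Phi$ has zeros.

\begin{proposition}\label{galerkin}
If there is a $K$-pair, then $\lambda(K)\le0$.
\end{proposition}
\begin{proof}
Let $\tau_f$ be the form in (\ref{key}), scaled so that $\|\tau_f\|_2=1$. Let $V$ be a finite-dimensional space of smooth functions with the $L^2$ inner product. Define a continuous map $T\colon V\to V$ by
\[
\langle Tf,f'\rangle=\int_Xu_f^2(\xi_f,df')\dm.
\]
If $\langle Tf,f\rangle\le0$, then (\ref{key}) gives
\begin{equation}\label{bound}
Q(\tau_f)\le\int_XK(n)u_f^2\dm\le\max K.
\end{equation}
In that case $\|\tau_f\|_{L^2_1}\le C$, with $C$ independent of $f$ and $V$, and hence $\|Tf\|\le C_V$. For $t>0$ it follows that $\langle Tf+tf,f\rangle>0$ whenever $\|f\|>C_V/t$. Brouwer's theorem provides $f_t\in V$ with $Tf_t=-tf_t$. It satisfies (\ref{bound}) and $\|tf_t\|\le C_V$.

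Along a sequence $t\to0$, we have $tf_t\to f_0$ in $V$ and $u_{f_t}\to u_*$ in $L^2$. The probability density $u_{f_t}^2$ is proportional to $e^{(f_0+o(1))/3t}|\Phi|^{4/3}$. Hence $u_*$ vanishes almost everywhere off the level set on which $f_0$ equals $\sup_{\Phi\ne0}f_0$. On a level set, $df_0=0$ almost everywhere. Therefore
\[
\|f_0\|^2=-\lim\langle Tf_t,f_0\rangle\le C'\lim\|u_{f_t}df_0\|_2=0.
\]
Thus $V$ contains functions $f$ that satisfy (\ref{bound}) and have $\|Tf\|$ as small as we wish.

Now take an increasing sequence of spaces $V_j$ whose union is dense in $C^1(X)$, and choose such an $f_j\in V_j$ with $\|Tf_j\|\le1/j$. A subsequence of the $\tau_{f_j}$ converges weakly in $L^2_1$. By Lemma~\ref{weak}, the limit is a Gauduchon form of norm one with $Q(\tau)\le\int_XK(n)u^2\dm$.
\end{proof}

A smooth section $n$ of $Z$ determines a \spinc-structure $\s_n$ with a unit spinor $\psi$ such that $\hat\sigma(\psi)=n$. If $\tau=un$ is a smooth nowhere-zero Gauduchon form, then $\int_Xu(\xi,du)\dm=0$, so (\ref{q}) gives
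\begin{equation}\label{smoothQ}
Q(\tau)=\int_X\big(R_g+|\nabla n|^2+|\ell|^2\big)u^2\dm.
\end{equation}

\begin{theorem}\label{compact}
Let $K\in C^0(Z)$.
\begin{enumerate}
\item[(i)] If $\lambda(K)>0$, then $\moduli(P)$ is compact for every $\s$ and every $P$ dominated by $K$.
\item[(ii)] If a smooth nowhere-zero Gauduchon form satisfies $Q(\tau)\le\int_XK(n)u^2\dm$, then $\moduli(P)$ is non-compact for $\s_n$ and some $P$ dominated by $K$.
\end{enumerate}
In particular, $K$ is a threshold if $Q(\tau)\ge\int_XK(n)u^2\dm$ for all Gauduchon forms, and only if this holds for the smooth nowhere-zero ones.
\end{theorem}
\begin{proof}
Part (i) follows from Propositions~\ref{criterion} and~\ref{galerkin}.

For (ii), the operator $\varphi\mapsto\Delta\varphi+(\ell,d\varphi)$ has index zero, and its kernel consists of the constants by the maximum principle. Its cokernel is therefore spanned by $u^2$. By (\ref{smoothQ}), there are a constant $c\le0$ and $\varphi\in L^p_2$ with
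\[
R_g+|\nabla n|^2+|\ell|^2+4\Delta\varphi+4(\ell,d\varphi)=K(n)+c.
\]
Let $A$ be the connection that Lemma~\ref{pointwise} assigns to $e^\varphi\psi$. Then $(\sqrt8\,iF_A^+,n)=K(n)+c$. The connection $A$ differs from a smooth one by a constant multiple of $iJd\varphi$. The components of $d(Jd\varphi)$ along $n_2$ and $n_3$ contain no second derivatives of $\varphi$, because $JJ_2$ and $JJ_3$ are skew. Hence $F_A^+$ is bounded, and $(A,e^\varphi\psi)$ is a $K$-pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion follows from Proposition~\ref{rigid} and Theorem~\ref{compact}. For the second, suppose that $c(t)<1/(6-2t)$ on an interval, and choose a non-constant $\delta$ on $T^4$ with values in that interval. Let $g_0$ be flat with K\"ahler form $\omega$, and put $g=(3-\delta)g_0$ and $\tau=\omega/|\omega|_g^{1/2}$. The right-hand side of (\ref{squares}) vanishes. Hence $Q(\tau)<\int_X(L_\delta-c(\delta)|d\delta|^2)u^2\dm$, and Theorem~\ref{compact} applies.
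\end{proof}

Theorem~\ref{compact} also settles the borderline case $\epsilon=0$. All perturbations dominated by $K_\delta$ itself have compact moduli spaces if and only if $g$ is not one of the metrics in the equality case of Proposition~\ref{rigid}.

\begin{remark}\label{hopf}
The Hopf complex structure on $S^1\times S^3$ has $N=0$, and $\ell$ is parallel of length $2$. For $\tau=n$, the middle term of (\ref{comparison}) is $8\,\vol(X,g)$, while $Q(\tau)=12\,\vol(X,g)$. This proves the claims made in the introduction.
\end{remark}

\subsection{Invariants}
We call $P$ \emph{regular} if it is smooth on each fibre and every fibre derivative is bounded on bounded subsets of $\Lambda^+$.

\begin{theorem}\label{invariant}
Let $b^+(X)\ge1$, and let $P$ be regular and dominated by some $K$ with $\lambda(K)>0$. If $b^+(X)=1$, assume that the form $P(0)$ lies in a chamber. For generic small $\eta$, the moduli space $\moduli(P+\eta)$ is a compact manifold that represents the Seiberg-Witten invariant, in the chamber of $P(0)$ if $b^+(X)=1$.
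\end{theorem}
\begin{proof}
We follow the homotopy argument of~\cite{FM}. Choose a generic smooth form $\eta_0$, in the chamber of $P(0)$ if $b^+(X)=1$, and a constant $C>\|\eta_0\|_\infty+\|R_g\|_\infty+\|K\|_\infty$. Let $\gamma$ be smooth, with $\gamma(t)=1$ for $t\le C$ and $C\le t\gamma(t)\le2C$ for $t\ge C$. Then $P_0(\sigma):=\eta_0-\gamma(|\sigma|)\sigma$ is dominated by $K$.

Solutions for $P_0$, and solutions of the usual equations with $\sqrt8\,iF_A^+=\eta_0-\sigma(\Phi)$, are smooth up to gauge. At a positive maximum of $|\Phi|$, (\ref{dw}) gives $R_g\le(\sqrt8\,iF_A^+,n)$, so that $|\sigma(\Phi)|<C$ in both cases. Hence $\moduli(P_0)$ is the usual moduli space.

Fix $0<\kappa<\lambda(K)$, and add to $(1-t)P_0+tP$ a generic path of forms of norm less than $\kappa$ that starts at zero. These perturbations are dominated by $K+\kappa$, uniformly in $t$. The proof of Theorem~\ref{compact}(i) shows that the parametrised moduli space is compact. It contains no reducibles, by genericity if $b^+(X)>1$ and by convexity of the chamber otherwise. The map $\Phi\mapsto P(\sigma(\Phi))$ is smooth from $L^p_1$ to $L^p$ with compact derivative. The standard transversality and orientation arguments~\cite[Chapter 6]{M} use nothing else about this term, and they make the parametrised moduli space an oriented cobordism.
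\end{proof}

\section{LeBrun's curvature inequalities}\label{section: LeBrun}

Domination constrains only the component of $P(\sigma)$ along $\sigma$. This freedom lets us evaluate $K$ in the direction of the harmonic form.

\begin{theorem}\label{inequality}
Let $\omega\not\equiv0$ be a self-dual harmonic form with $\sw_\omega(\s)\ne0$. Then (\ref{linear}) holds for every $K$ with $\lambda(K)\ge0$. If $[\omega]=-c_1^+(\s)$, then also
\[
32\pi^2(c_1^+(\s))^2\le\int_X\big(K(\hat\omega)_-\big)^2\dm.
\]
\end{theorem}
\begin{proof}
Choose a Borel section $e$ of $Z$ with $\omega=|\omega|e$. For $\epsilon>0$ and $M>0$, put $k:=K(e)-2\epsilon$ and
\[
P(\sigma):=(k+M)e-\frac{M\sigma}{\sqrt{1+|\sigma|^2}}.
\]
As $|\sigma|\to\infty$ with $\hat\sigma=n$, the pairing $(P(\sigma),n)$ tends uniformly to $k-\frac12(k+M)|n-e|^2$. By the uniform continuity of $K$, this is at most $K(n)-\epsilon$ when $M$ is large. Thus $P$ is regular and dominated by $K-\epsilon$. If $b^+(X)=1$, then $P(0)$ lies in the chamber that defines $\sw_\omega$ when $M$ is large.

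Theorem~\ref{invariant} gives a solution for $P+\eta$ with $|\eta|\le\epsilon$. Since $(P(\sigma),e)\ge k$ for all $\sigma$, we have
\[
4\sqrt2\,\pi c_1(\s)\cdot[\omega]=\int_X(\sqrt8\,iF_A^+,\omega)\dm\ge\int_X(K(e)-3\epsilon)|\omega|\dm.
\]
Let $\epsilon\to0$. The second assertion follows by the Cauchy-Schwarz inequality.
\end{proof}

If $\omega$ is nowhere zero, then $\tau=\omega/|\omega|^{1/2}$ has $\xi=0$. Formula (\ref{E}) with $\varphi=0$ and (\ref{smoothQ}) give a form of Blair's formula~\cite{B}:
\begin{equation}\label{blair}
Q(\tau)=4\sqrt2\,\pi c_1(\s_{\hat\omega})\cdot[\omega].
\end{equation}
In this case $\sw_\omega(\s_{\hat\omega})=\pm1$ by Taubes's theorem~\cite{T1,T2}.

\begin{theorem}
Let $\delta\colon X\to[-3,1]$ be smooth and $\sw_\omega(\s)\ne0$. Equality holds in (\ref{linear}) for $K=K_\delta$ if and only if $(3-\delta)|\omega|$ is constant, $\hat\omega$ is integrable where $\delta<1$, and $c_1(\s)\cdot[\omega]=c_1(\s_{\hat\omega})\cdot[\omega]$.
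\end{theorem}
\begin{proof}
Assume equality, and put $K'(n):=K_\delta(n)-|\omega|+(\omega,n)$. Then $K'\le K_\delta$ and $K'(\hat\omega)=K_\delta(\hat\omega)$. If $\lambda(K')>0$, then Theorem~\ref{inequality} would apply to $K'+\epsilon$ for small $\epsilon>0$, contradicting equality. So $\lambda(K')=0$. A minimiser $\tau=un$ is then a minimiser for $K_\delta$, with $\lambda(K_\delta)=0$, and it satisfies $\omega=|\omega|n$.

By Proposition~\ref{rigid}, $\tau$ is smooth and nowhere zero, so $\omega=hu\tau$ with $h\ge0$ smooth. The equation $d\omega=0$ reads $dh+h\xi=0$. Hence $h$ never vanishes and $\xi=-d\log h$. The Gauduchon condition with $f=\log h$ shows that $h$ is constant. This proves the first two conditions. Under these two conditions, (\ref{squares}) and (\ref{blair}) show that equality is equivalent to the third.
\end{proof}

\begin{remark}
For $b^+(X)=1$, the linear inequality of~\cite{FM} is stated in the chamber of $(K^{\mathrm{FM}}_\theta)_+\hat\omega$. Either this is the chamber of $\sw_\omega$, or that inequality holds by the definition of the chamber. Also, (\ref{squares}) gives $\lambda(L_1+4\Delta v/v)\ge0$ for every smooth $v>0$. So Theorem~\ref{inequality} includes the conformally rescaled inequalities from which LeBrun deduces~\cite[Theorem 3.5]{L3}.
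\end{remark}

\section{Optimality}

In this section we prove Theorem~\ref{classification}. Let $\nu$ be a finitely supported probability measure on $\V$. For a curvature function $G$, we write $\overline G:=\int G\,d\nu$.

\subsection{Test metrics}
We construct metrics whose curvature is distributed like $\nu$ and for which $Q$ is as small as (\ref{squares}) allows.

\begin{proposition}\label{test}
Assume $\overline m\ne0$. There are a closed $4$-manifold $X$, metrics $g_i$, and smooth nowhere-zero Gauduchon forms $\tau_i=u_in_i$ such that
\[
\frac{Q(\tau_i)}{\vol(X,g_i)}\to\overline R+\max(\overline m,-3\overline m),\qquad
\frac1{\vol(X,g_i)}\int_XG(n_i)u_i^2\,d\mu_{g_i}\to\overline G
\]
for every curvature function $G$. If $\overline m>0$, we can also arrange that $b^+(X)=1$, that $\omega_i:=u_i\tau_i$ is closed, and that $u_i\to1$ uniformly.
\end{proposition}

Averaging $\nu$ over $\mathbb Z/3\subset\SO(2)$ changes none of the numbers $\overline G$. The non-zero weights of $\V$ are $\pm1$ and $\pm2$, so we may assume that the barycentre $b$ of $\nu$ is fixed by $\SO(2)$. A fixed vector is determined by its values of $R$ and $m$.

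Given $(X,g)$ and a smooth section $n$ of $Z$, we can thus regard $b$ as a section of $\V_X:=\R\oplus\mathrm{Sym}^2_0\Lambda^+$. We can also evaluate curvature functions on sections of $\V_X$. We identify any other metric $g'$ with $g$ by the positive square root of $g^{-1}g'$. Then $\curv(g'):=(R_{g'},W_{g'}^+)$ is a section of $\V_X$. Let $\lin$ be the derivative of $\curv$ at $g$. The next lemma uses the plane-wave construction of the calculus of variations (cf.~\cite{Ta}).

\begin{lemma}\label{waves}
There are smooth symmetric $2$-tensors $k_i$, bounded in $C^2$ and tending to zero in $C^1$, such that the mean value of $G(b+\lin k_i)$ tends to $\overline G$ for every curvature function $G$.
\end{lemma}
\begin{proof}
Let $e^0,\dots,e^3$ be an oriented orthonormal coframe, and let $k\in\mathrm{Sym}^2(e^0)^\perp$. The symbol of the linearised curvature tensor in the direction $e^0$ sends $k$ to a tensor whose only non-zero components, up to symmetry, are $R_{0a0c}$, and these are a fixed non-zero multiple of $k_{ac}$. Its $\Lambda^+$-block $W^++R/12$ is again a non-zero multiple of $(k_{ac})$. So the symbol of $\lin$ is surjective.

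Cover $X$, up to a null set, by finitely many disjoint open sets $U$. We require that a neighbourhood of each $\overline U$ carry a function $y$ with $dy\ne0$ and an oriented orthonormal frame of $\Lambda^+$ that starts with $n$. Let $E$ be a smooth right inverse of the symbol in the direction $dy$. By mollifying a step function and integrating twice, we find smooth $1$-periodic maps $S_i\colon\R\to\V$ such that the $S_i''$ are uniformly bounded and the distribution of $b+S_i''$ tends to $\nu$. Take $\chi_i\in C_c^\infty(U,[0,1])$ with $\chi_i\to1$ pointwise, and put
\[
k_i:=r^{-2}\chi_i\,E\big(S_i(ry)\big)\quad\text{on }U.
\]
As $r\to\infty$, we have $k_i\to0$ in $C^1$ and $\lin k_i-\chi_iS_i''(ry)\to0$ uniformly. Moreover, $\limsup\|k_i\|_{C^2}$ is bounded independently of $i$, and $ry$ becomes equidistributed modulo $1$. It suffices to choose $r=r_i$ large enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{test} for $\overline m<0$]
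Choose $a>0$ and $\kappa\in\R$ with $\overline m=-a^2/2$ and $\overline R=2\kappa-a^2/2$. Let $\Sigma$ be a closed oriented surface of constant curvature $\kappa$, with area form $\Omega$. Let $Y\to\Sigma$ be a circle bundle with a connection form $\eta$, scaled so that $d\eta=a\Omega$. On $X=S^1\times Y$ we take the Vaisman structure
\[
g=dt^2+\eta^2+g_\Sigma,\qquad\sqrt2\,n=dt\wedge\eta+\Omega.
\]
It is integrable, because $d(dt+i\eta)$ has type $(1,1)$, and $\ell=-a\,dt$ is parallel. We have $R_g=2\kappa-a^2/2$, and $m(n)=-a^2/2$ by (\ref{m}). Local rotations of $\Sigma$ lift to local isometries that fix a given point, preserve $n$, and rotate $n^\perp$. Hence $\curv(g)=b$.

Put $g_i=g+k_i$, and let $n_i$ correspond to $n$. Then $(g_i,n_i)\to(g,n)$ in $C^1$. Since $\curv$ is quasilinear, $\curv(g_i)=b+\lin k_i+o(1)$ uniformly. Gauduchon's theorem~\cite{G}, whose proof applies to any smooth $1$-form $\ell_i$, gives smooth $h_i>0$ with $d^*(dh_i+h_i\ell_i)=0$ for $g_i$. We normalise $h_i^2$ to have mean value one. Then $\tau_i:=\sqrt{h_i}\,n_i$ is a Gauduchon form.

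Pairing the equation with $h_i$ bounds $h_i$ in $L^2_1$. Any weak limit solves $d^*(dh+h\ell)=0$, and so is constant because $d^*\ell=0$. Thus $h_i\to1$ in $L^2$. The second limit in the proposition now follows from Lemma~\ref{waves}. By (\ref{smoothQ}), the first limit is $\overline R+\frac32a^2=\overline R-3\overline m$.
\end{proof}

For $\overline m>0$ we take $X=\Sigma\times S^2$, with the product $g$ of metrics of curvature $-1$ and $+1$. This metric is K\"ahler, scalar-flat, and conformally flat. We need its well-known quasi-Fuchsian deformations; see~\cite{BL,K} for their almost-K\"ahler geometry.

\begin{lemma}\label{fuchsian}
There are conformally flat metrics $g_t'$, tending to $g$ in $C^\infty$ as $t\downarrow0$, and constants $s_t<0$ such that $R_{g'_t}=s_t(1+o(1))$ uniformly.
\end{lemma}
\begin{proof}
The universal cover of $X$ is conformal to $S^4\setminus S^1$, and the holonomy is Fuchsian. Deform the holonomy along a smooth path of quasi-Fuchsian representations in $\mathrm{PSL}_2(\mathbb C)\subset\mathrm{Conf}(S^4)$ whose limit sets, for $t>0$, are Jordan curves other than round circles. By the Ehresmann-Thurston theorem~\cite{CEG}, for small $t$ these are the holonomies of conformally flat metrics that tend smoothly to $g$.

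Let $s_t$ be the lowest eigenvalue of $6\Delta+R$ for such a metric. It is simple, so its eigenfunction $v_t$ can be chosen to tend smoothly to $1$. Multiplying the metric by $v_t^2$, we obtain $g_t'$, with scalar curvature $s_tv_t^{-2}$.

Suppose that $s_t\ge0$. By (\ref{sdw}) for both orientations, $g'_t$ is scalar-flat and has non-zero parallel self-dual and anti-self-dual forms. So it is locally a product of two surfaces of opposite constant curvatures. As $\pi_2(X)\ne0$, the universal cover is homothetic to $H^2\times S^2$. By Liouville's theorem the holonomy preserves a round circle, which must contain the limit set. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{test} for $\overline m>0$]
Let $\sqrt2\,n$ be the K\"ahler form of $g$. Put $\epsilon_t:=-s_t/(3\overline m)$ and $b':=(-3\overline m,0)\in\V$. Then $\epsilon_t$ is positive and tends to zero, and $\curv(g_t')=\epsilon_t(b'+o(1))$. The vector $b-b'$ is fixed by $\SO(2)$ and has $m=0$. Varying the radius of $S^2$ gives K\"ahler metrics, whose curvature is of this kind, and it changes $R$ to first order. So $b-b'=\lin k_0$, where $k_0$ is a constant multiple of $g_{S^2}$.

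For each fixed $i$ we now have
\[
\curv\big(g_t'+\epsilon_t(k_0+k_i)\big)=\epsilon_t\big(b+\lin k_i+o(1)\big)\qquad(t\to0).
\]
Choosing $t=t_i$ small enough, we obtain metrics $g_i\to g$ in $C^\infty$ and constants $\epsilon_i>0$ such that
\begin{equation}\label{small}
\epsilon_i^{-1}\curv(g_i)-(b+\lin k_i)\to0\quad\text{uniformly.}
\end{equation}

Let $\omega_i$ be the self-dual part of the $g_i$-harmonic representative of $[n]$. Then $\omega_i\to n$ smoothly. For large $i$, the form $\tau_i:=\omega_i/|\omega_i|^{1/2}$ is therefore smooth and nowhere zero, with $\xi_i=0$, and we have $u_i\to1$ and $n_i\to n$ uniformly. Formula (\ref{m}) says that
\[
2\Delta u_i=(m(n_i)-N_i)u_i,
\]
and $m(n_i)=O(\epsilon_i)$ by (\ref{small}). Pairing this equation with $u_i$ gives $\int_XN_iu_i^2\,d\mu_{g_i}=O(\epsilon_i)$. Pairing it with $u_i-1$ then gives $\|du_i\|_2^2=o(\epsilon_i)$. By (\ref{squares}) with $\delta=1$,
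\[
Q(\tau_i)=\int_XL_1(n_i)u_i^2\,d\mu_{g_i}+o(\epsilon_i).
\]
Finally, replace $(g_i,\omega_i)$ by $(\epsilon_ig_i,\epsilon_i\omega_i)$. This leaves $u_i$ unchanged, and it divides both the curvature and $Q(\tau_i)/\vol$ by $\epsilon_i$. Both limits follow from (\ref{small}) and Lemma~\ref{waves}.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem~\ref{classification}]
We first prove sufficiency. In (a) it follows from Theorem~\ref{main}. In (b) it follows from Theorem~\ref{inequality} if $\delta\ge-3$. For a self-dual harmonic form $\omega$, pairing (\ref{sdw}) with $\omega/\sqrt{|\omega|^2+t}$ and using Kato's inequality gives
\[
\int_X\frac{m(\hat\omega)|\omega|^2}{\sqrt{|\omega|^2+t}}\dm\ge0\qquad(t>0).
\]
So $\int_Xm(\hat\omega)|\omega|\dm\ge0$, and in (b) every negative constant $\delta$ reduces to $\delta=0$. Sufficiency in (c) follows from (b) and the Cauchy-Schwarz inequality.

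We now prove necessity. The set $\Gamma\subset\R^2$ of all points $(\overline m,\overline G-\overline R)$, as $\nu$ varies, is convex and projects onto the first axis.

In case (a), Theorem~\ref{compact} and Proposition~\ref{test} give $\overline G-\overline R\le\max(\overline m,-3\overline m)$ whenever $\overline m\ne0$. The points with $\overline m\ne0$ are dense in $\Gamma$. Hence $\Gamma$ misses the open convex cone $\{y>\max(x,-3x)\}$.

In case (b), we apply (\ref{linear}) to $\omega_i$ and $\s_{n_i}$, as Taubes's theorem allows. By (\ref{blair}) and Proposition~\ref{test}, $\overline G-\overline R\le\overline m$ whenever $\overline m>0$. Hence $\Gamma$ misses the open convex cone $\{y>x>0\}$.

In either case there is a non-zero linear function that is non-positive on $\Gamma$ and non-negative on the closed cone. The closed cone contains $(0,1)$, and $\Gamma$ projects onto the first axis, so we may take this function to be $y-\delta x$. Evaluating it at $(1,1)$ gives $\delta\le1$. In case (a), evaluating it at $(-1,3)$ also gives $\delta\ge-3$. Taking $\nu$ to be a point mass, we conclude that $G\le L_\delta$.

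In case (c), suppose that $\overline m>0$ and $\overline R+\overline m<0$. For large $i$ we have $Q(\tau_i)<0$. Since $b^+(X)=1$, (\ref{blair}) shows that $-c_1^+(\s_{n_i})$ is a positive multiple of $[\omega_i]$ and that
\[
32\pi^2(c_1^+(\s_{n_i}))^2=Q(\tau_i)^2\Big/\int_Xu_i^4\,d\mu_{g_i}.
\]
Proposition~\ref{test}, applied to $G^2$, yields
\begin{equation}\label{square}
(\overline R+\overline m)^2\le\int G^2\,d\nu.
\end{equation}
Let $\nu$ have masses $p_j$ at the points $v_j$. For $\epsilon>0$, put $t_j:=(G(v_j)+\epsilon)/(\overline G+\epsilon)$. The probability measure with masses $p_jt_j$ at $v_j/t_j$ has the same barycentre as $\nu$, and $G\le\overline G+\epsilon$ on its support. Applying (\ref{square}) to this measure and letting $\epsilon\to0$, we get $-\overline G\le\overline R+\overline m$. This inequality is trivial if $\overline R+\overline m\ge0$, so it holds whenever $\overline m>0$. The separation argument for (b), applied to $-G$, gives $-G\le L_\delta$ for some $\delta\le1$. As $G\ge0$, this means that $G\ge(L_\delta)_-$.
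\end{proof}

\begin{remark}
If $G$ does not depend on $n$ and $\delta\ge0$, then $G\le L_\delta$ means $G\le(1-\delta/3)R_g+2\delta w_g$, which is the integrand of (\ref{lebrun}). For $\delta<0$ the highest eigenvalue of $W_g^+$ takes the place of $w_g$.

Theorem~\ref{classification} says nothing about functions that involve the trace-free Ricci curvature or $W_g^-$. The test manifolds in (b) and (c) have $b^+=1$, and we do not classify the inequalities that hold only for $b^+>1$. For a single metric, Proposition~\ref{criterion} is an exact criterion for compactness, but we have proved that a threshold must have $\lambda(K)\ge0$ only when this infimum is approached by smooth nowhere-zero forms.
\end{remark}

\end{document}
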